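# Entropy and Boundary Conditions in Random Rhombohedral Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of a random tiling with fixed boundary is expected to be the maximum of a concave functional of its membrane, reached at a single dominant state. For tilings of codimension one, in every dimension, we prove this formula at finite size. The error per tile is $O(n^{-1/2}\log n)$ for a region of width $n$, uniformly in the boundary condition. We then show that the picture fails in every higher codimension as soon as the dimension is at least 3, in particular for icosahedral tilings. Removing two boundary tiles from a zonotope can destroy its entropy, and some polyhedral boundaries have two distinct dominant states.

**keywords:** Random tilings – Variational principle – Limit shapes – Phase coexistence – Quasicrystals

## Introduction

Quasicrystalline alloys [1] are commonly modelled by tilings of rhombohedra. In the random tiling model [2], the entropy of these tilings is what stabilizes the phase. This entropy is sensitive to the boundary: for lozenges in a hexagon, it is smaller than with free boundaries [3].

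Destainville [4] accounted for the difference by viewing a tiling as a membrane spanning a frame. His argument is formulated in any dimension $d$, for any number $D$ of edge directions, and leads to two statements.

- **(A)** The limiting entropy per tile is the maximum, over the membranes that span the rescaled frame, of the integral of the free boundary entropy.
- **(B)** This functional is concave and has a unique maximizer, the dominant state.

There, (A) is derived heuristically, and (B) rests on a hypothesis supported by solvable models.

Both statements have since been proved in codimension one, that is for $D=d+1$. Cohn, Kenyon and Propp [5] treated the plane, and Sheffield [6] and Lammers [7] treated all dimensions; see also [8], and [9] for a recent application to partitions. These theorems give no rate of convergence. In the plane, Aggarwal [10] obtained an effective limit shape theorem, with an error $(\log n)^{-c}$ for arbitrary boundary data, and much finer expansions exist for special domains [11]. For $d\ge3$ we know of no rate for general boundaries, and of no proof or disproof of (A) or (B) in higher codimension. Yet real icosahedral quasicrystals correspond to $D=6$, $d=3$.

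The present paper addresses both points. In codimension one, we turn (A) into an inequality valid at finite size, with a power-law error. For $d\ge3$ and $D\ge d+2$, we give counterexamples to (A) and to (B). Thus, for $d\ge3$, each statement holds for all boundaries exactly when the codimension is one.

## 1 Random Tilings and Fixed Boundaries

Let $v_1,\dots,v_D$ be vectors of $\mathbb R^d$, any $d$ of which are independent. A $D\to d$ tiling is a face-to-face tiling by translates of the parallelotopes spanned by $d$ of them. It lifts to a *membrane* made of $d$-faces of $\mathbb Z^D$, and fixing the boundary fixes the *frame* of the membrane. Below, $C$ and the constants in $O(\cdot)$ depend only on $d$, unless a subscript says otherwise.

### 1.1 Codimension One

Let $D=d+1$ and $d\ge2$. We use the height representation [7, 12]. Let $e_1,\dots,e_d$ be the basis of $\mathbb Z^d$, and let $e_0=-(e_1+\dots+e_d)$. For functions $g$ on $\mathbb Z^d$ and Lipschitz functions $h$ on $\mathbb R^d$, put
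$$\nabla_i g(x)=g(x+e_i)-g(x)+\delta_{i0},\qquad \partial_i h=e_i\cdot\nabla h+\delta_{i0},\qquad 0\le i\le d .$$
A function is *admissible* if all these quantities are nonnegative. A *height function* is an admissible function $\mathbb Z^d\to\mathbb Z$. Up to additive constants, height functions are the tilings of the whole space.

Each closed lattice path that uses the steps $e_0,\dots,e_d$ once spans a simplex, and these simplices triangulate $\mathbb R^d$. An *$i$-edge* $(x,x+e_i)$ lies on the paths of $d!$ simplices, of total volume 1. They form a tile of type $i$ when the height function has $\nabla_i=1$ on that edge.

We extend lattice functions affinely to each simplex. Then $\partial_i g$ equals the value of $\nabla_i g$ on the $i$-edge of the simplex. An admissible slope $s$ is identified with its tile fractions $(s_0,\dots,s_d)$, which are nonnegative and sum to 1. Distances are measured in the sup norm, for which admissible functions are 1-Lipschitz.

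A *region* $R$ is a finite union of simplices. We write $|R|$ for its volume and $R^\circ$ for the set of lattice points in its interior. The 1-edges issued from $R^\circ$ have disjoint sets of simplices, so $\#R^\circ\le|R|$. Given a height function $a$, let $Z(R,a)$ be the number of height functions equal to $a$ outside $R^\circ$. If $R$ is a union of tiles of $a$, this is the number of tilings of $R$, and $|R|$ is the number of tiles.

For a real admissible $g$, the function $\lfloor g+u\rfloor$ is a height function, and we set
$$W(R,g)=\int_0^1\log Z(R,\lfloor g+u\rfloor)\,du .$$
With $Q_\ell=[0,\ell]^d$, and writing $s$ for the linear function of slope $s$, the free boundary entropy is
$$\sigma(s)=\lim_{\ell\to\infty}\ell^{-d}\,W(Q_\ell,s).$$
The existence of the limit is shown in Section 2.2. This is the usual entropy, the negative of the surface tension of [6, 7], because the variational principle of those papers gives the same limit for every $u$. Finally, let
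$$\mathcal E(R,a)=\sup\Big\{\int_R\sigma(\nabla h)\ :\ h\text{ admissible},\ h=a\text{ outside the interior of }R\Big\}.$$

We say that $R$ has *width* $n\ge2$ if, for every $t\ge1$, the points of $R$ within distance $t$ of its complement have volume at most $t|R|/n$. For a convex region containing a cube of side $2r$, one can take $n=r/d$.

**Theorem 1.** *For every region $R$ of width $n$ and every height function $a$,*
$$\big|\log Z(R,a)-\mathcal E(R,a)\big|\le C\,|R|\,\frac{\log n}{\sqrt n}. \tag{1}$$
*For every region, if $s$ is the mean slope of $a$ on $R$, then*
$$\log Z(R,a)\le|R|\,\sigma(s). \tag{2}$$
*For flat boundaries, uniformly in $s$,*
$$\sigma(s)-C/\ell\le\ell^{-d}\,W(Q_\ell,s)\le\sigma(s). \tag{3}$$

For the zonotopal boundaries of [4], (1) says that the number of $d$-dimensional partitions in a box of side $n$ is
$$\exp\big(c_d\,n^d+O(n^{d-1/2}\log n)\big),$$
where $c_d$ is the maximum of the functional. Inequality (2) says that, at equal tile fractions, a fixed boundary never raises the entropy per tile, whatever the size of the region.

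### 1.2 Higher Codimension

**Theorem 2.** *Let $d\ge3$ and $D\ge d+2$.*

*(a) There are zonotopes of diameter of order $n$, whose entropy per tile stays above a positive constant, with the following property. Removing two tiles adjacent to the boundary leaves a tileable region whose entropy per tile is $O(n^{-1}\log n)$.*

*(b) There are regions $R_n$, a continuous functional $\rho$ of the rescaled membrane, and constants $0<\rho_-<\rho_+$ and $\gamma>0$, with the following properties. Each $R_n$ is a zonotope with $d+2$ generators of length of order $n$, from which a bounded number of macroscopic prisms have been cut out. Let $Z_-$, $Z_0$ and $Z_+$ count its tilings with $\rho\le\rho_-$, with $\rho_-<\rho<\rho_+$ and with $\rho\ge\rho_+$. Then, for large $n$,*
$$|\log Z_+-\log Z_-|=O(n^{d-1}\log n),\qquad Z_0\le e^{-\gamma n^d}Z_- . \tag{4}$$

The two sequences of regions in (a) have the same rescaled frame in the limit. Hence no formula depending only on that frame can give the entropy, and (A) fails.

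In (b), pass to a subsequence along which $R_n/n$ converges. The rescaled membranes are uniformly Lipschitz. By compactness, along a further subsequence, each of the two outer classes has a limit point whose every neighbourhood carries the full entropy per tile. No membrane with $\rho_-<\rho<\rho_+$ has this property. The set of dominant states is therefore disconnected. In particular, the entropy functional is not concave on a convex set of membranes, in any choice of coordinates, and (B) fails.

## 2 The Continuous Limit in Codimension One

### 2.1 Superposition of Membranes

The usual proofs of (A) glue together pieces of nearly flat membranes. We average overlapping pieces instead, so that the limit shape need not be nearly flat anywhere. This relies on the following inequality, proved in Appendix A, where $H$ denotes Shannon entropy.

**Lemma 3.** *Let $\xi_1,\dots,\xi_N$ be random integer-valued functions on a finite set, each with finitely many possible values, and let $w_j\ge0$. Suppose that, at each site, the weights of those $\xi_j$ that are not deterministic there sum to at most 1. Then the $\xi_j$ can be coupled so that, for any real function $g$, the function $\psi=g+\sum_j w_j\xi_j$ satisfies*
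$$\int_0^1H(\lfloor\psi+u\rfloor)\,du\ge\sum_j w_jH(\xi_j).$$

Say that an edge *touches* a region $A$ if one of its ends is in $A^\circ$.

**Proposition 4.** *Take finitely many regions $A_j$, admissible functions $g_j$ and weights $w_j\ge0$, and a function $g:\mathbb Z^d\to\mathbb R$. Suppose that, for all $x$ and $i$,*
$$\sum_{j:\ x\in A_j^\circ}w_j\le1,\qquad \nabla_i g(x)\ge\sum_{j:\ (x,x+e_i)\text{ touches }A_j}w_j\nabla_i g_j(x). \tag{5}$$
*Then there is a random admissible $\psi$, equal to $g$ outside $\bigcup_j A_j^\circ$, such that $|\psi-g|\le\max_j\operatorname{diam}A_j$ and*
$$\int_0^1H(\lfloor\psi+u\rfloor)\,du\ge\sum_j w_jW(A_j,g_j).$$
*In particular, $W(R,g)\ge\sum_j w_jW(A_j,g_j)$ whenever $R$ contains all the $A_j$.*

*Proof.* For each $j$, split $[0,1)$ into finitely many intervals $I$ on which $\lfloor g_j+u\rfloor$, restricted to the vertices of $A_j$, is a fixed function $a_{j,I}$. Choose uniformly a height function on $A_j$ with boundary values $a_{j,I}$. Let $\xi_{j,I}$ be its difference from $a_{j,I}$, extended by zero. Then $|\xi_{j,I}|\le\operatorname{diam}A_j$, because its increments along $e_1$ lie in $\{-1,0,1\}$.

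Apply Lemma 3 with the weights $w_j|I|$. Only admissibility remains to be checked. The increment of $\xi_{j,I}$ along an $i$-edge vanishes unless the edge touches $A_j$, and in that case it is at least $-\nabla_i a_{j,I}$. Since $\sum_I|I|\,a_{j,I}=g_j$ on $A_j$, condition (5) gives $\nabla_i\psi\ge0$.

For the last assertion, $\lfloor\psi+u\rfloor$ is one of the functions counted by $Z(R,\lfloor g+u\rfloor)$. ∎

Taking all the $A_j$ equal shows that **$W(A,g)$ is concave in $g$**. It also depends continuously on the values of $g$ at the vertices of $A$, and it is unchanged when a constant is added to $g$.

### 2.2 Free and Flat Boundaries

Let $g$ be admissible, with mean slope $s$ on a region $A$. An $i$-edge touching $A$ has its $d!$ simplices in $A$, and distinct $i$-edges have disjoint sets of simplices. So the sum of $\nabla_i g$ over these edges is at most $\int_A\partial_i g=|A|s_i$.

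Consider all lattice translates of $(A,g)$ that lie in $Q_L$, each with weight $1/|A|$. Together with the linear function $s$, they satisfy (5). Therefore
$$\liminf_{L\to\infty}L^{-d}\,W(Q_L,s)\ge W(A,g)/|A| .$$
The case $A=Q_\ell$, $g=s$ shows that the limit $\sigma$ exists. It is concave, with $0\le\sigma\le\log2$. In general we obtain
$$W(A,g)\le|A|\,\sigma\Big(\frac1{|A|}\int_A\nabla g\Big). \tag{6}$$
This proves (2) and the upper bound in (3).

Next we cut a region into cubes. From now on $\ell\ge2$ and $Q=Q_\ell$.

**Lemma 5.** *If $R$ has width $n$ and $g$ is admissible, there is an admissible $m$, equal to $g$ outside $R^\circ$, such that*
$$W(R,g)\le\ell^{-d}\sum_{y\in\mathbb Z^d:\ Q+y\subset R}W(Q+y,m)+C|R|\Big(\frac1\ell+\frac\ell n\Big).$$

*Proof.* Let $\phi_u$ be uniform among the functions counted by $Z(R,\lfloor g+u\rfloor)$, and let $m=\int_0^1\mathbb E\phi_u\,du$. Fix a grid of cubes $Q+y$, with $y\in z+\ell\mathbb Z^d$. In lexicographic order, reveal $\phi_u$ at all points of $R^\circ$ except those interior to a grid cube contained in $R$.

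Each revealed point $x$ has a neighbour $x-e_k$ whose value is already known. Indeed, if $x$ lies on a wall of the grid, take $e_k$ parallel to that wall, and otherwise take $k=1$. So each revealed value carries entropy at most $\log2$.

Given the revealed values, the cubes are filled independently and uniformly. Their conditional entropy is $\sum_y\mathbb E\,W(Q+y,\phi_u)$. By concavity, its integral over $u$ is at most $\sum_yW(Q+y,m)$.

Now average over $z\in\{0,\dots,\ell-1\}^d$. On average, at most $d|R|/\ell$ revealed points lie on walls. The others are within distance $\ell$ of the complement of $R$, so there are at most $(\ell+1)|R|/n$ of them. ∎

Apply the lemma with $R=Q_L$ and $g=s$, and use concavity again. This gives
$$L^{-d}\,W(Q_L,s)\le\ell^{-d}\,W(Q,m_L)+C/\ell+C\ell/L,$$
where $m_L$ is the average of $m(\cdot+y)$ over $y\in\{0,\dots,L-\ell\}^d$. On $Q$, each increment of $m_L$ is a telescoping sum whose end terms lie within $\ell+1$ of $\partial Q_L$, where $m=s\cdot x+O(\ell)$. So these increments tend to those of $s$ as $L\to\infty$. This proves the lower bound in (3). As a uniform limit of continuous functions, $\sigma$ is continuous.

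### 2.3 Membranes Close to the Extreme Ones

Let $a^+$ and $a^-$ be the largest and smallest admissible functions on $\mathbb R^d$ that agree with $a$ outside the interior of $R$. A function $h$ is admissible exactly when
$$h(x)-h(p)\le\|x-p\|_+\quad\text{for all }x,p,\qquad\text{where }\|z\|_+=\max(0,z_1,\dots,z_d).$$
Hence, for $x\in R$,
$$a^+(x)=\min_{p\in\partial R}\big(a(p)+\|x-p\|_+\big).$$
The next lemma says that little entropy is found near $a^\pm$. It is what allows frozen and otherwise degenerate boundaries.

**Lemma 6.** *Let $R$ have width $n$, let $h$ be admissible and let $K\ge1$. Let $E$ be the set of points of $R$ where $|h-a^+|\le K$ or $|h-a^-|\le K$. Then*
$$\int_E\sigma(\nabla h)\le C|R|\,\frac Kn\log^2n .$$

*Proof.* Fix $i$. A height function counted in $W(Q_\ell,s)$ is determined by its values $\nabla_i\in\{0,1\}$ on the $\ell^d+O(\ell^{d-1})$ $i$-edges touching $Q_\ell$. These values sum to $s_i\ell^d+O(\ell^{d-1})$. Counting such arrays gives
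$$\sigma(s)\le s_i\log(e/s_i)\le s_i\log n+1/n . \tag{7}$$

By the symmetry $h(x)\mapsto-h(-x)$, it is enough to treat $E^+=\{x\in R:|h-a^+|\le K\}$. Let $x\in R$ be at distance at least $t$ from the complement, and let $p$ attain the minimum defining $a^+(x)$. Write $p-x=\sum_{i=0}^d c_ie_i$, with
$$c_0=\|x-p\|_+,\qquad c_k=c_0-(x_k-p_k)\ge0 .$$
Go from $x$ to $p$ by the steps $c_ie_i$, in any order. The integrals of the nonnegative quantities $\partial_i a^+$ along these steps add up to $a^+(p)-a^+(x)+c_0=0$. Also $\max_i c_i\ge|x-p|\ge t$. So, for some $i$,
$$\partial_i a^+=0\ \text{ along the segment }[x,x+te_i]\subset R. \tag{8}$$

Let $t$ run over $1,2,4,\dots$, up to the first value that is at least $n$. Let $E_{t,i}$ be the set of points of $E^+$ that satisfy (8) and whose distance to the complement is in $[t,2t]$. For the last value of $t$, allow all distances from $t$ upwards. These $O(\log n)$ closed sets cover $E^+$, apart from a set of volume at most $|R|/n$.

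On each line parallel to $e_i$, cover $E_{t,i}$ greedily by non-overlapping segments of the form (8). On such a segment, $h-a^+$ is nondecreasing with derivative $\partial_i h$, and it lies in $[-K,K]$ at the points of $E^+$. So the integral of $\partial_i h$ over these points is at most $2K$.

The segments lie within distance $3t$ of the complement, in a part of $R$ of volume at most $3t|R|/n$. This volume bound is trivially true for the last $t$ as well. By Fubini's theorem,
$$\int_{E_{t,i}}\partial_i h\le\frac{2K}{t}\cdot\frac{3t|R|}{n}=\frac{6K|R|}{n}.$$
Apply (7) on each $E_{t,i}$ and sum. ∎

### 2.4 Proof of the Error Bound

**Upper bound.** Take $m$ from Lemma 5 with $g=a$, so that $a^-\le m\le a^+$. Let $s(y)$ be the mean slope of $m$ on $Q+y$. By (6),
$$\log Z(R,a)\le\sum_{y:\ Q+y\subset R}\sigma(s(y))+C|R|\Big(\frac1\ell+\frac\ell n\Big).$$

Let $h(x)$ be the mean of $m$ over $x+[-1,\ell]^d$. Then $h$ is admissible and $|h-m|\le\ell$. For $x\in y+[0,1]^d$, the averaging cube contains $Q+y$. Since $\sigma$ is concave and nonnegative,
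$$\sigma(\nabla h(x))\ge\Big(\frac{\ell}{\ell+1}\Big)^d\sigma(s(y)).$$
The sum above is therefore at most $\int_R\sigma(\nabla h)+C|R|/\ell$.

The truncation $\min(\max(h,a^-),a^+)$ is a competitor for $\mathcal E(R,a)$. It has the same gradient as $h$ wherever $a^-<h<a^+$. At the other points, $h$ is within $\ell$ of $a^+$ or of $a^-$. By Lemma 6,
$$\log Z(R,a)\le\mathcal E(R,a)+C|R|\Big(\frac1\ell+\frac{\ell\log^2n}{n}\Big). \tag{9}$$

**Lower bound.** Let $h$ be a competitor for $\mathcal E(R,a)$, and let $K=5\ell$. Let $Y$ be the set of $y\in\mathbb Z^d$ whose cell $y+[-\frac12,\frac12]^d$ contains a point where
$$a^-+K<h<a^+-K .$$
Such a point is at distance more than $K$ from the complement of $R$. So these cells lie in $R$, and $\#Y\le|R|$. They cover $R\setminus E$, with $E$ as in Lemma 6.

Let $s(y)$ now denote the mean slope of $h$ on the cell of $y$. We apply Proposition 4 to the regions $Q+y$ for $y\in Y$, the linear functions $s(y)$, the weights $w=(\ell+1)^{-d}$, and
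$$g(x)=w\int_{x-P}h,\qquad P=[-\tfrac12,\ell+\tfrac12]^d .$$
The first condition in (5) is clear. For the second, write
$$\nabla_i g(x)=w\int_0^1dr\int_{x+re_i-P}\partial_i h .$$
If the edge $(x,x+e_i)$ touches $Q+y$, it lies in $Q+y$. The cell of $y$ is then contained in $x+re_i-P$ for every $r\in[0,1]$. As $\partial_i h\ge0$, (5) follows.

The resulting $\psi$ satisfies $|\psi-h|\le2\ell+\frac12$. A site where $\psi$ is random lies in some $(Q+y)^\circ$, so it is within distance $\ell$ of a point where $a^-+K<h<a^+-K$. Since $h-a^\pm$ is 2-Lipschitz, we have $a^-+1\le\psi\le a^+-1$ at every such site.

Truncate $\lfloor\psi+u\rfloor$ between the height functions $\lceil a^-\rceil$ and $\lfloor a^+\rfloor$. The result is counted by $Z(R,a)$. The truncation changes only deterministic values, so it preserves the entropy. By (3) and Jensen's inequality,
$$\log Z(R,a)\ge w\sum_{y\in Y}W(Q,s(y))\ge\sum_{y\in Y}\sigma(s(y))-\frac{C|R|}{\ell}\ge\int_{R\setminus E}\sigma(\nabla h)-\frac{C|R|}{\ell}.$$

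Lemma 6 bounds the missing integral over $E$. Taking the supremum over $h$ gives the reverse of (9), with the same error. Choosing $\ell=\max(2,\lceil\sqrt n/\log n\rceil)$ proves (1). ∎

## 3 Boundary Conditions in Higher Codimension

This section is independent of the previous one. Our boundaries use only $v_1,\dots,v_{d+1}$ and $v=v_{d+2}$. No other direction can then occur in a tiling. Indeed, a facet having such an edge would be repeated from tile to tile until it reached the boundary.

### 3.1 Partitions on Tilings

Changing the signs of the vectors if necessary, we may assume that $\sum_{i\le d+1}\alpha_iv_i=0$ with all $\alpha_i>0$. The tilings of the zonotope $\mathcal Z=\sum_{i\le d+1}[0,n_i]v_i$ then correspond to the order ideals $I$ of the box $\prod_i\{1,\dots,n_i\}$. Each row of cells parallel to the $i$-th axis carries one tile, at the place where the row leaves $I$. We write $\tau_i(x)$ for the tile on the row through the cell $x$.

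Fix $i<j$ and all the other coordinates. The tiles $\tau_i$ and $\tau_j$ of this slice follow the boundary of a Young diagram. They form an *$(i,j)$-worm*, in which consecutive tiles share a facet. Every facet belongs to exactly one worm. We orient the worm so that $x_i$ increases and $x_j$ decreases.

Write $v=\sum_i\beta_iv_i$. By genericity the ratios $\beta_i/\alpha_i$ are distinct, and we number the vectors so that these ratios decrease. Consider the linear form that vanishes on the facets of an $(i,j)$-worm and equals $1/\alpha_i$ on $v_i$. It equals $1/\alpha_j$ on $-v_j$, and $\beta_i/\alpha_i-\beta_j/\alpha_j>0$ on $v$. So every worm crosses its facets in the same sense as $v$.

We use the generalized partition method of Mosseri and Bailly [13], formalized in [14] and recalled in [15, Section 2.2]. *The tilings of $\mathcal Z+[0,q]v$ are in bijection with the pairs formed by a tiling of $\mathcal Z$ and a labelling of its tiles by $\{0,\dots,q\}$ that does not decrease when a facet is crossed in the direction of $v$.* Each tile is translated by its label times $v$, and the gaps are filled with tiles having an edge $v$.

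Let $f_i(x)$ be the label of $\tau_i(x)$, which does not depend on $x_i$. On an $(i,j)$-worm, $\tau_j(x)$ precedes $\tau_i(x)$ exactly when $x\in I$. Monotonicity along the worms is therefore equivalent to the following rules, for all $i<j$.

- **(R1)** $f_j$ is nondecreasing in $x_i$, and $f_i$ is nonincreasing in $x_j$.
- **(R2)** If $x\in I$ then $f_j(x)\le f_i(x)$. If $x\notin I$ then $f_i(x)\le f_j(x)$.

All labels on a worm are at least $b$ exactly when a column of $b$ tiles, parallel to $v$, stands on the boundary facet where the worm enters. Likewise, all labels are at most $b$ exactly when a column of $q-b$ tiles stands where it leaves. Bounding the labels of a worm thus amounts to cutting columns out of the zonotope, and defines a fixed boundary.

If all $n_i\le Mn$, there are $O_M(n^{d-1})$ worms, each with at most $2Mn$ tiles. For a given $I$, the number of labellings is then at most
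$$\binom{2Mn+q}{q}^{O_M(n^{d-1})}. \tag{10}$$
We also use the fact that $\{1,\dots,n\}^{d+1}$ has at least $2^{n^d/(d+1)}$ ideals. Indeed, some level of the coordinate sum has at least $n^d/(d+1)$ cells, and its subsets generate distinct ideals.

### 3.2 Two Tiles That Remove the Entropy

Take all $n_i=n$ and $q=1$. The zonotope has $(d+1)n^d+O(n^{d-1})$ tiles and at least $2^{n^d/(d+1)}$ tilings.

Let $x=(n,\dots,n)$. Remove the tile at the entrance of the $(1,2)$-worm through $x$, and the tile at the exit of the $(3,4)$-worm through $x$. The second worm exists because $d\ge3$. Then $f_2(x)=1$ and $f_3(x)=0$. By (R2), $x\in I$, so $I$ is the whole box.

The remaining region is tileable: take $f_1=f_2=1$ and all other labels zero. By (10), it has at most $\exp O(n^{d-1}\log n)$ tilings. This proves Theorem 2(a). ∎

### 3.3 A Boundary With Two Dominant States

We build three boxes that compete for entropy. Adding cells to the central box freezes parts of the other two, and the loss is proportional to the size of two projections of the added cells. For a small central volume, this loss exceeds the gain.

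**The region.** Let $r=\lfloor\varepsilon n\rfloor$ and $k=\lfloor\delta n\rfloor$, and let $p\ge dn$ be an integer. The constants $\varepsilon,\delta$ and the value of $p$ are chosen below. Take $n_2=n_3=p+n$, all other $n_i=n$, and $q=4k$.

Write a cell as $(u,t)$, with $u=(x_1,x_2)$ and $t=(x_3,\dots,x_{d+1})$. Split the ranges of $u$ and $t$ into blocks, and bound the labels on the $(3,4)$-worms at $u$ and on the $(1,2)$-worm at $t$, as follows.

| Block of $u$ | Labels on $(3,4)$-worms | Block of $t$ | Labels on $(1,2)$-worms |
|---|---|---|---|
| $U_0$: $x_2\le p,\ x_1\le n-r$ | $0$ | $T_0$: $x_3\le p,\ x_4\le n-r$ | $4k$ |
| $U_1$: $x_2\le p,\ x_1>n-r$ | $k$ | $T_1$: $x_3\le p,\ x_4>n-r$ | $3k$ |
| $U_2$: $x_2>p$ | in $[2k,3k]$ | $T_2$: $x_3>p$ | in $[k,2k]$ |

The left half of the table bounds $f_3$, and the right half bounds $f_2$. The corresponding columns form a bounded number of prisms, standing on four faces of the zonotope.

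For an ideal $I$, put $J=I\cap(U_2\times T_2)$. Let $\lambda\subset U_2$ and $\mu\subset T_2$ be the projections of $J$.

**Lemma 7.** *An ideal $I$ has a labelling that obeys the table if and only if it contains*

- *all cells with $u\in U_0$ or $t\in T_0$, and the block $U_1\times T_1$;*
- *the sets $\lambda\times T_1$ and $U_1\times\mu$.*

*Proof.* Suppose that a labelling exists. On the cells of the first item we have $f_2>f_3$, so they are in $I$ by (R2).

Let $(u,t)\in J$. Then $2k\le f_3\le f_2\le2k$ at this cell. Let $t^*=(p,n,\dots,n)$ be the largest element of $T_1$. The label $f_3$ does not depend on $x_3$ and is nonincreasing in $x_4,\dots,x_{d+1}$. Hence
$$f_3(u,t^*)\le2k<3k=f_2(u,t^*).$$
So $(u,t^*)\in I$, and therefore $\{u\}\times T_1\subset I$. Similarly, for the largest element $u^*=(n,p)$ of $U_1$, we get $f_2(u^*,t)\ge2k>k=f_3(u^*,t)$. So $U_1\times\{t\}\subset I$.

Conversely, set $f_1=f_2=F(t)$ and $f_3=\dots=f_{d+1}=G(u)$, where
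$$F=4k,\ 3k,\ 2k,\ k\quad\text{on}\quad T_0,\ T_1,\ \mu,\ T_2\setminus\mu,$$
$$G=0,\ k,\ 2k,\ 3k\quad\text{on}\quad U_0,\ U_1,\ \lambda,\ U_2\setminus\lambda .$$
The function $F$ is nonincreasing and $G$ is nondecreasing, which gives (R1). The cells with $F>G$ are exactly those listed in the lemma, so they are in $I$. The cells with $F<G$ lie in $U_2\times T_2$ and outside $\lambda\times\mu$, so they are not in $I$. This gives (R2). ∎

An allowed ideal therefore consists of an arbitrary ideal $J$ of the cube $U_2\times T_2$, together with arbitrary ideals of
$$(U_2\setminus\lambda)\times T_1\qquad\text{and}\qquad U_1\times(T_2\setminus\mu). \tag{11}$$

**The weight of $J$.** Put
$$\rho=\frac{\#J}{n^{d+1}},\qquad\hat\lambda=\frac{\#\lambda}{n^2},\qquad\hat\mu=\frac{\#\mu}{n^{d-1}},\qquad\kappa=\frac rn\log\frac pn .$$
Then $\rho\le\hat\lambda\hat\mu$. The quantity $\rho$ is a volume under the membrane, once its last coordinate is forgotten. So it is continuous for the uniform distance between rescaled membranes. Fix the constants
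$$\kappa_0=\frac1{8(d+1)},\qquad\rho_+=\Big(\frac{\kappa_0^2}{12}\Big)^2,\qquad\rho_-=\frac{\rho_+}4,\qquad\gamma=\frac{\kappa_0\sqrt{\rho_-}}3 .$$
We let $p$ range over the integers for which $\kappa_0\le\kappa\le5$. For small $\varepsilon$ and large $n$, these satisfy $dn\le p\le e^{6/\varepsilon}n$.

Each set in (11) has the form $\Pi\times\{1,\dots,p\}$, where $\Pi$ is covered by $rn^{d-2}$ axis-parallel rows of length $n$. The two sets $\Pi$ have $(1-\hat\lambda)rn^{d-1}$ and $(1-\hat\mu)rn^{d-1}$ elements. By Appendix B, the number of allowed ideals with a given $J$ is
$$\exp\big(n^d\,[\kappa(2-\hat\lambda-\hat\mu)+O(\varepsilon)]\big).$$
By (10), each of them has between 1 and $\exp\big(O_\varepsilon(\delta\log(1/\delta))\,n^d\big)$ labellings. Choose first $\varepsilon$ and then $\delta$ small enough. For large $n$, the number $N_p(J)$ of tilings with a given $J$ then satisfies
$$\big|n^{-d}\log N_p(J)-\kappa(2-\hat\lambda-\hat\mu)\big|\le\gamma/2 . \tag{12}$$

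**The barrier.** For each $t\in T_2$, the slice of $J$ at $t$ is a Young diagram, of some size $j_t$. There are $\exp O(n^{d-1}\log n)$ choices for the family $(j_t)$. An integer $j$ has at most $e^{3\sqrt j}$ partitions [16, Theorem 14.5], and
$$\sum_t\sqrt{j_t}\le\sqrt{\#\mu\cdot\#J}=n^d\sqrt{\hat\mu\rho}.$$
So there are at most $\exp\big(n^d[3\sqrt{\hat\mu\rho}+o(1)]\big)$ ideals $J$ with given values of $\rho,\hat\lambda,\hat\mu$. If $\sqrt\rho\le\kappa^2/12$, two applications of the arithmetic–geometric mean inequality give
$$3\sqrt{\hat\mu\rho}-\kappa\hat\mu-\kappa\hat\lambda\ \le\ \frac{9\rho}{2\kappa}-\frac\kappa2\hat\mu-\kappa\hat\lambda\ \le\ \frac{9\rho}{2\kappa}-\kappa\sqrt{2\rho}\ \le\ -\kappa\sqrt\rho .$$
There are only polynomially many values of $(\rho,\hat\lambda,\hat\mu)$. With (12), we obtain, whenever $\sqrt{\rho''}\le\kappa^2/12$,
$$n^{-d}\log\#\{\text{tilings with }\rho'\le\rho\le\rho''\}\le2\kappa-\kappa\sqrt{\rho'}+\gamma . \tag{13}$$

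Apply (13) to $[0,\rho_-]$ and to $[\rho_-,\rho_+]$, and apply (12) to $J=\emptyset$. For every $p$ in our range,
$$|n^{-d}\log Z_--2\kappa|\le\gamma,\qquad n^{-d}\log Z_0\le2\kappa-2\gamma . \tag{14}$$
This proves the second inequality in (4).

**The transition.** At the smallest $p$ of the range, $\kappa\le2\kappa_0$. Every $J$ occurs in some tiling, so
$$n^{-d}\log(Z_-+Z_0+Z_+)\ge\frac{\log2}{d+1}>5\kappa_0\ge2\kappa+\kappa_0 .$$
Since $\gamma<\kappa_0$, (14) forces $Z_+>Z_-$.

At the largest $p$, $\kappa\ge4$, so (13) applies to $[\rho_+,1]$. It gives $n^{-d}\log Z_+\le2\kappa-2\gamma$, and so $Z_+<Z_-$.

Hence there is a value $p=p_n$ with
$$Z_+(p)\ge Z_-(p),\qquad Z_+(p+1)<Z_-(p+1). \tag{15}$$

It remains to compare consecutive values of $p$. Duplicating the slices $x_2=1$ and $x_3=1$ preserves (R1), (R2), the table and $J$. So does deleting these slices from the larger box. The deletion forgets only $O(n^{d-1})$ labels and row lengths, each with $O(n)$ possible values. Therefore
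$$N_p(J)\le N_{p+1}(J)\le e^{O(n^{d-1}\log n)}N_p(J).$$
Together with (15), this gives
$$Z_-(p)\le Z_+(p)\le Z_+(p+1)<Z_-(p+1)\le e^{O(n^{d-1}\log n)}Z_-(p).$$
Taking for $R_n$ the region with $p=p_n$ proves Theorem 2(b). ∎

An elementary flip changes $\#J$ by at most one. By (4), the middle class is thus a bottleneck, and the usual conductance bound shows that flip dynamics on $R_n$ needs a time at least $e^{cn^d}$ to mix, for some $c>0$.

## Conclusion

In codimension one, the entropy functional of [4] gives the entropy per tile of any region of width $n$ to within $O(n^{-1/2}\log n)$. No exact solution and no regularity of the limit shape are needed. We do not know whether the exponent $1/2$ is optimal; for flat boundaries the error is $O(1/n)$.

In higher codimension and dimension at least 3, a family of de Bruijn surfaces can impose constraints on the rest of the tiling that are macroscopic and not convex. Obstructions to inserting such surfaces are familiar from oriented matroids and from the cycles studied in [15]. Here they change the bulk entropy and produce coexisting dominant states.

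Our counterexamples have indented boundaries and use $d+2$ of the edge directions. They do not decide whether an intact zonotope, such as the rhombic triacontahedron, has a unique dominant state. Nor do they cover planar tilings of higher codimension, since they need two disjoint pairs of indices among $1,\dots,d+1$.

## A The Averaging Method

Lemma 3 is a lattice analogue of Barthe's reverse Brascamp–Lieb inequality [17] for coordinate subspaces; compare [18]. Its proof uses Knothe's coupling, as in the discrete Prékopa–Leindler inequalities of [19, 20]. Log-concavity of the number of height functions in their boundary values is also closely related to Sheffield's cluster swapping [6]. The feature needed here is that the set of functions being averaged may change from site to site.

Let $X$ be a nondecreasing function on $(0,1)$ with finitely many values, and let $V$ be uniform on $(0,1)$. Then
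$$H(X(V))=\iint_{0<v<v'<1}\frac{\mathbf 1[X(v)\ne X(v')]}{v'-v}\,dv\,dv' . \tag{16}$$
To see this, let $p_k$ be the lengths of the level intervals of $X$. For $0<c<1$, the set of $v<1-c$ with $X(v)\ne X(v+c)$ has measure
$$1-c-\sum_k(p_k-c)_+=\sum_k\big(\min(p_k,c)-cp_k\big).$$
Moreover $\int_0^1(\min(p,c)-cp)\,dc/c=-p\log p$, which gives (16).

*Proof of Lemma 3.* Order the sites as $x_1,x_2,\dots$, and take independent uniform variables $V_1,V_2,\dots$. Generate $\xi_j(x_k)$ as $X_j(V_k)$, where $X_j$ is the quantile function of its conditional law given $\xi_j(x_1),\dots,\xi_j(x_{k-1})$. The same $V_k$ is used for all $j$. Writing $V_{<k}=(V_1,\dots,V_{k-1})$, the chain rule gives
$$H(\xi_j)=\sum_kH(\xi_j(x_k)\mid V_{<k}),\qquad H(\lfloor\psi+u\rfloor)\ge\sum_kH(\lfloor\psi(x_k)+u\rfloor\mid V_{<k}).$$

Fix $k$ and $V_{<k}$. Then $\psi(x_k)=S(V_k)$, where $S=g(x_k)+\sum_jw_jX_j$ is nondecreasing. For $v<v'$,
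$$\int_0^1\mathbf 1\big[\lfloor S(v)+u\rfloor\ne\lfloor S(v')+u\rfloor\big]\,du=\min\big(1,S(v')-S(v)\big)\ge\sum_jw_j\mathbf 1[X_j(v)\ne X_j(v')].$$
Indeed, the last sum is at most 1 by the hypothesis on the weights. It is at most $S(v')-S(v)$ because the $X_j$ are nondecreasing and integer-valued.

Divide by $v'-v$, integrate, and use (16). Then average over $V_{<k}$ and sum over $k$. ∎

## B Ideals of a Long Box

Let $\Pi\subset\{1,\dots,n\}^d$ be covered by $M$ rows parallel to one axis, and let $p\ge dn$. We show that the number of ideals of $\Pi\times\{1,\dots,p\}$ is
$$\exp\big(\#\Pi\,\log(p/n)+O(Mn)\big).$$
These ideals are the nonincreasing maps $\Pi\to\{0,\dots,p\}$.

For the lower bound, note that the coordinate sum takes at most $dn$ values on $\Pi$. Assign to these values, in decreasing order, disjoint intervals of $\lfloor p/dn\rfloor$ integers. Any choice of an integer in the appropriate interval, for each point of $\Pi$, gives a nonincreasing map. So there are at least $(p/2dn)^{\#\Pi}$ maps, and $\#\Pi\le Mn$.

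For the upper bound, a row containing $j\le n$ points of $\Pi$ carries
$$\binom{p+j}{j}\le(2ep/j)^j\le(p/n)^je^{2n}$$
nonincreasing maps. Multiplying over the rows gives the claim. ∎
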